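\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\D}{\mathbb D}
\newcommand{\RS}{\widehat{\mathbb C}}\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\tbif}{T_{\mathrm{bif}}}\newcommand{\mubif}{\mu_{\mathrm{bif}}}\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\title{Rotation domains and the bifurcation measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a polynomial or rational map of any degree lies in the support of $\tbif^N$, where $N$ counts once each cycle of Siegel disks, twice each cycle of Herman rings, and once each critical point captured by a rotation domain. We deduce that a map with no parabolic cycle and with a Julia set of zero area lies in the support of $\tbif^k$ exactly when at least $k$ of its critical points avoid the attracting basins. In particular, the support of the bifurcation measure contains pieces of complex hypersurfaces, and maps with Herman rings.
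\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$, and let $M$ be the manifold of all rational maps of degree $d$, or that of all polynomials of degree $d$. Critical points are counted with multiplicity, and for polynomials we ignore the one at infinity. Their number, $m=2d-2$ or $m=d-1$, is also the dimension of the moduli space.

The bifurcation locus of Ma\~n\'e--Sad--Sullivan \cite{MSS} and Lyubich \cite{Ly} is the support of DeMarco's current $\tbif=dd^cL$, where $L$ is the Lyapunov exponent of the measure of maximal entropy \cite{DeM}. The powers $\tbif^k$ were introduced by Bassanelli and Berteloot \cite{BB}. Their supports decrease with $k$, and $\tbif^m$ descends to the \emph{bifurcation measure} $\mubif$ on the moduli space. We write $\supp\mubif$ for $\supp\tbif^m$. Buff and Epstein \cite{BE} (for $k=m$) and Gauthier \cite[Theorem~1 and Section~4]{Ga14} proved that
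\begin{equation}\label{crit}
\text{a map with $k$ distinct irrationally indifferent cycles lies in $\supp\tbif^k$.}
\end{equation}
In the other direction, let $a(f)$ be the number of critical points of $f$ in attracting basins, the basin of infinity of a polynomial included. The current $\tbif$ is a sum of currents $T_c$ attached to the critical points, with $T_c\wedge T_c=0$, and $T_c$ vanishes where $c$ is attracted \cite{DF,Ga12}. Hence
\begin{equation}\label{upper}
f\in\supp\tbif^k\quad\Longrightarrow\quad k\le m-a(f).
\end{equation}
The converse fails for certain parabolic cubic polynomials, found by Douady \cite[Example~6.13]{DF} and by Inou and Mukherjee \cite{IM}.

Dujardin \cite{Du} asked whether a cubic polynomial with a Siegel disk containing a postcritical point lies in $\supp\mubif$. Astorg, Cheraghi and Ch\'eritat \cite{ACC} proved that it does when the disk is fixed. Here we treat all rotation domains of all maps in $M$.

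Call a critical point \emph{captured} if its orbit enters a Siegel disk or a Herman ring. If $f$ has $s$ cycles of Siegel disks, $h$ cycles of Herman rings and $\kappa$ captured critical points, set
\[N(f)=s+2h+\kappa .\]

\begin{theo}\label{th:count}
Every $f\in M$ is a limit of maps in $M$ with $N(f)$ distinct irrationally indifferent cycles. In particular $f\in\supp\tbif^{N(f)}$.
\end{theo}

There is no condition on periods, on rotation numbers, or on the other critical points. The theorem of \cite{ACC} is the case of a cubic polynomial with $s=\kappa=1$ and period one. Theorem~\ref{th:count} leads to a converse of \eqref{upper}, in which the critical points of the Julia set are counted too.

\begin{theo}\label{th:area}
Suppose that $f\in M$ has no parabolic cycle and that $J(f)$ has zero area. Then $f\in\supp\tbif^k$ if and only if $k\le m-a(f)$. In particular, $f\in\supp\mubif$ if and only if $a(f)=0$.
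\end{theo}

The examples above show that parabolic cycles must be excluded. Without the hypothesis on area, the statement would imply that every stable map is hyperbolic. We do not know whether that hypothesis can always be weakened to the absence of invariant line fields, but see Corollary~\ref{co:two}.

\begin{coro}
In the moduli space, $\supp\mubif$ contains complex manifolds of dimension $m-1$. For rational maps and every $h\le d-2$, it contains a map with $h$ cycles of Herman rings.
\end{coro}

For the first claim, take $P(z)=e^{2\pi i\theta}z(1-z)^{d-1}$ with $\theta$ Diophantine, or $P/(1+P)$ in the rational case. Then $m-1$ critical points land on $0$, and they remain captured for nearby maps with the same multiplier. The dimension $m-1$ is optimal, since stable maps are dense. For the second claim, Shishikura \cite{Sh} constructed maps with $s+2h=2d-2$ for each $h\le d-2$.

\begin{coro}\label{co:two}
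Let $f$ be a cubic polynomial or a quadratic rational map with an irrationally indifferent cycle. If $a(f)=0$, $f$ has no parabolic cycle, and $J(f)$ carries no invariant line field, then $f\in\supp\mubif$.
\end{coro}

To see this, take a non-trivial holomorphic disk through $f$ on which the multiplier is constant. If it is unstable at $f$, apply \eqref{crit}. If not, maps close to $f$ in this disk have quasiconformal deformations, and by \cite{MS} their only possible source is a captured critical point. Theorem~\ref{th:count} applies to these maps.

We take from \cite{ACC} the idea of making the rotation number rational and pushing a captured orbit from one petal to the next. That paper relies on Ch\'eritat's asymptotics \cite{Ch} for the leading parabolic coefficient of cubic polynomials. Our substitute is Proposition~\ref{pr:size}. Its proof pushes forward quadratic differentials, as in the work of Epstein \cite{Ep} and Levin \cite{Le}; almost invariant differentials also appear in Geyer's recent work on the Brjuno condition \cite{Ge}. Herman rings need a further topological argument. Theorem~\ref{th:area} is reduced to Theorem~\ref{th:count} by an extremal problem based on the area theorem.

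We use the following facts on holomorphic families \cite{MSS,Ly,Mc}. Over a stable disk, the Julia set moves by a holomorphic motion which conjugates the dynamics and extends to the sphere \cite{Sl}, and a marked critical point lies in the Julia set either always or never. Arbitrarily near an unstable parameter, some cycle has a non-constant multiplier taking a value of modulus one.

\section{From rotation domains to resonances}\label{sec:res}

Let $r=s+h$, let $\cR$ be the union of the rotation domains of $f$, and normalise so that $0,1,\infty\notin\cR$. Choose one domain in each cycle, of period $k_j$, for $1\le j\le r$. It is uniformised (minus its centre, for a disk) by $\psi_j:S_j/\Z\to\C$, with
\[f^{k_j}\circ\psi_j(x)=\psi_j(x+\theta_j).\]
Here $S_j=\{\im x>0\}$ for a disk, and $S_j=\{0<\im x<\im\tau_j\}$ for a ring. For each captured critical point $c$, write $f^{k_c}(c)=\psi_j(x_c)$, where $j$ depends on $c$ and $x_c=i\infty$ is allowed for now.

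\subsection{Captured orbits and moduli}

\begin{defi}
The map $f$ is generic if the following hold. Captured critical points are simple, and their orbits meet no other critical point, no centre of a Siegel disk and no core curve of a Herman ring. Attracted critical points are simple and not preperiodic.
\end{defi}

\begin{lem}\label{le:generic}
Every $f$ is a limit of generic maps which have the same $s,h,\kappa,a$ and are quasiconformally conjugate to $f$ near the Julia set.
\end{lem}

\begin{proof}
Near each captured or attracted critical point, write $f$ as $z^k$ in local coordinates and add $\varepsilon z\varrho(z)$, where $\varrho$ is a cut-off function of small support equal to $1$ near $0$. For small $\varepsilon\ne0$, every orbit visits the annuli where the new map is not holomorphic a bounded number of times. So this map is quasiconformally conjugate to an element of $M$ close to $f$. The critical points concerned are now simple and not periodic. Repeating the construction with $\varepsilon\varrho(z)$ moves their critical values one at a time, and a generic choice meets the remaining conditions.
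\end{proof}

It suffices to prove both theorems for generic maps, so we assume that $f$ is generic.

\begin{lem}\label{le:family}
There is a holomorphic family $f_t\in M$ with $f_0=f$, where $t\in\C^{\kappa+h}$ is small and has one coordinate $t_c$ for each captured critical point and one coordinate $t_j$ for each ring, such that:
\begin{enumerate}
\item the rotation domains keep their rotation numbers and have uniformisations $\psi_{j,t}$, holomorphic in $t$, with $\tau_j(t)=\tau_j+t_j$;
\item $x_c(t)=x_c+t_c+t_j$ if $x_c$ lies above the core line $\im x=\frac12\im\tau_j$ of a ring, and $x_c(t)=x_c+t_c$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Take small disks $D_c$ about the captured critical points, and thin invariant bands about the core curves, so that the forward images of each $D_c$ avoid all these sets. Modify $f$ in $D_c$ by adding $t_c\varrho$ to $\psi_j^{-1}\circ f^{k_c}$. On the $j$th ring put the complex structure of $L_t(x)=x+t_j\varrho_j(\im x)$, where $\varrho_j$ increases from $0$ to $1$ across the band; for a disk let $L_t=\id$. Pulling back by the modified map gives an invariant Beltrami coefficient. It is holomorphic in $t$, because no orbit meets two of the $D_c$, or one of them and a band. Let $\phi_t$ be the integrating map fixing $0,1,\infty$. It conjugates the modified map to $f_t$, and $\psi_{j,t}=\phi_t\circ\psi_j\circ L_t^{-1}$.
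\end{proof}

\subsection{Almost invariant quadratic differentials}

Put
\[\mathcal K(z,w)=\frac{z(z-1)}{\pi w(w-1)(z-w)},\qquad v_\mu(z)=\int\mathcal K(z,w)\mu(w)\,dA(w),\qquad \|\mu\|_\infty\le1 .\]
The vector field $v_\mu$ satisfies $\bar\partial v_\mu=\mu$, vanishes at $0,1,\infty$, and has modulus of continuity $O(\varepsilon\log(1/\varepsilon))$. For $g\in M$, the expression $\dot g=v_\mu\circ g-g'v_{g^*\mu}$ is a bounded holomorphic section of $g^*T\RS$, and is a polynomial of degree at most $d$ if $g$ is a polynomial. Thus $\dot g\in T_gM$, with norm uniformly bounded for $g$ near $f$.

Let $\Lambda$ be a functional on vector fields given by a complex measure with compact support in $\C\setminus\{0,1\}$. Then $Q_\Lambda=\Lambda(\mathcal K(\cdot,w))\,dw^2$ is integrable. Off the support it is holomorphic, apart from simple poles at $0,1,\infty$. Since $\int Q_\Lambda\mu=\Lambda(v_\mu)$, we have
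\begin{equation}\label{dual}
\int(Q_\Lambda-g_*Q_\Lambda)\,\mu=\Lambda(v_\mu-g^*v_\mu)+\Lambda(\dot g/g'),
\end{equation}
where $g^*v=v\circ g/g'$. The first variation of the $j$th rotation number is
\[\ell_j(\dot f)=\int_{iy_j}^{iy_j+1}\sum_{0\le l<k_j}(f^l\circ\psi_j)^*(\dot f/f')\,dx,\qquad iy_j\in S_j .\]
It does not depend on $y_j$. Let $\Gamma$ be the union of the curves $f^l\circ\psi_j(\R+iy_j)$. A \emph{collar} is an annular component of $\cR\setminus\Gamma$. The next lemma does not use genericity; for Siegel disks see \cite{Ep,Le}.

\begin{lem}\label{le:transv}
The forms $\ell_1,\dots,\ell_r$ are linearly independent on $T_fM$.
\end{lem}

\begin{proof}
Suppose that $\sum c_j\ell_j=0$, and let $\Lambda$ be the same combination of integrals, applied to arbitrary vector fields in place of $\dot f/f'$. It is $f^*$-invariant, so $Q=Q_\Lambda$ satisfies $f_*Q=Q$ by \eqref{dual}. Hence $|Q|$ is a finite invariant measure, and $Q$ vanishes on the strictly preperiodic Fatou components. These accumulate on all of $J(f)$, so $Q=0$ on each component of $\RS\setminus\Gamma$ which meets $J(f)$. Across $\psi_j(\R+iy_j)$, the differential $Q$ jumps by $\pm2ic_j\,dx^2$. For a ring this gives $c_j=0$. For a disk it does too, since $dx^2$ has a pole at the centre and $Q$ has none.
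\end{proof}

\begin{lem}\label{le:key}
Let $g_q\to f$ along a sequence of integers $q\to\infty$. Let $Q_q$ be quadratic differentials which, outside neighbourhoods shrinking to $\Gamma$, are holomorphic apart from simple poles at $0,1,\infty$. Suppose that for some $C,\eta>0$,
\[\|Q_q\|_1\le e^{Cq},\qquad \|Q_q-(g_q)_*Q_q\|_1\le e^{-3\eta q}.\]
Then $q^{-1}\log|Q_q|$ does not converge to a positive multiple of $\im x$ on the collar $\mathcal C=\psi_j(\{0<\im x<y_j\})$.
\end{lem}

\begin{proof}
Suppose that it does. We drop the index $q$ and pass to subsequences freely. On each component of $\RS\setminus\Gamma$, the functions $q^{-1}\log|Q|$ converge to $U\equiv-\infty$, or to a subharmonic function $U$. In the second case they and their gradients converge in $L^1_{\rm loc}$ \cite[Theorems~3.2.12--13]{Ho}. The choice of charts and the three poles do not affect the limit. Put $V=\max(U,-\eta)$ and $A=\{U>-\eta\}$. Being subharmonic and locally bounded, $V$ is in $W^{1,2}_{\rm loc}(\RS\setminus\Gamma)$.

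\smallskip\noindent\textbf{Step 1.} \emph{Almost everywhere,}
\begin{equation}\label{inv}
V(z)=\max_{f(z')=z}V(z'),\qquad\text{and}\qquad \partial(U\circ f)=\partial U\ \text{ on }A.
\end{equation}
We have $|g_*Q|\le g_*|Q|$, and the masses differ by at most $e^{-3\eta q}$. So $\|g_*|Q|-|Q|\|_1\le2e^{-3\eta q}$. By Borel--Cantelli, at almost every point these two densities eventually differ by less than $e^{-2\eta q}$. Taking $q^{-1}\log$ gives the first identity. In particular $f(A)\subset A$, up to a null set.

Let $\vartheta$ be the quotient of $Q/g^*Q$ by its modulus (zero where undefined). Pairing $Q-g_*Q$ with $|Q|/Q$ gives $\int|Q|(1-\re\vartheta)\le e^{-3\eta q}$. Hence $\vartheta\to1$ in measure on $A$. On a component of $\RS\setminus f^{-1}(\Gamma)$ where $A$ has positive area, let $\phi=\partial(U-U\circ f)$. Then
\[q^{-1}\partial\vartheta=\vartheta\,q^{-1}\partial\log|Q/g^*Q|=\vartheta\phi+o(1)\quad\text{in }L^1_{\rm loc}.\]
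The left side tends to $0$ as a distribution. As $|\vartheta\phi|\le|\phi|$, it follows that $\vartheta\phi\to0$ weakly in $L^1_{\rm loc}$. On $A$ it tends to $\phi$, so $\phi=0$ there.

\smallskip\noindent\textbf{Step 2.} \emph{The set $\Sigma=\{z\notin\cR:\partial V\ne0\}$ has zero area.}
Let $\mathfrak m$ be the finite measure $|\partial V|^2dA$ restricted to $\Sigma$. By \eqref{inv}, almost every point of $\Sigma$ has a preimage in $\Sigma$, and for $Y\subset\Sigma$,
\[\mathfrak m(f^{-1}Y)=\int_Y\#(f^{-1}(z)\cap\Sigma)\,d\mathfrak m(z)\ge\mathfrak m(Y).\]
Equality must hold for $Y=\Sigma$. So $\mathfrak m$ is invariant, and $f(\Sigma)\subset\Sigma$ up to a null set. By Poincar\'e recurrence, $\mathfrak m$ is carried by $J(f)$. Since $V\circ f\ge V$, invariance also gives $V\circ f=V$ on $\Sigma$. The level sets of $V$ in $\Sigma$ have zero area. So if $\mathfrak m\ne0$, the values of $V$ split $\Sigma$ into infinitely many sets of positive area with disjoint grand orbits. Each carries the invariant line field $\overline{\partial V}/\partial V$, which extends to the grand orbit by pulling back. But the invariant Beltrami coefficients supported on $J(f)$ form a space of finite dimension \cite{MS}.

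\smallskip\noindent\textbf{Step 3.}
Let $\mathcal O$ be the component of $\RS\setminus\Gamma$ containing $\mathcal C$. The set $\mathcal O\cap\cR$ is a finite union of collars. On each of them $V$ is constant on the invariant curves, because $V\circ f\ge V$ and the rotation is ergodic. It is therefore a convex function of the height, with a finite limit $V_0$ at the Julia end. The function equal to $V-V_0$ on the collar and to $0$ elsewhere is continuous and in $W^{1,2}_{\rm loc}(\mathcal O)$. Subtracting these functions from $V$ leaves a function whose gradient vanishes almost everywhere, by Step 2. It is constant, and the constant is $0$ because $V_0=0$ for $\mathcal C$. Thus $V=0$ almost everywhere on $\mathcal O\setminus\cR$.

As $\mathcal O$ meets $J(f)$, some open subset of $\mathcal O\setminus\cR$ is mapped into $\mathcal C$ by an iterate $f^k$. It lies in $A$ up to a null set, so $\partial U=\partial(U\circ f^k)\ne0$ almost everywhere on it. This contradicts Step 2.
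\end{proof}

\subsection{Resonant perturbations}

We need rational approximations of the $\theta_j$ with comparable denominators. Choose $D\ge1$ so that the multiples of $D\theta=(D\theta_j)_j$ are dense in a connected subgroup of $\R^r/\Z^r$. The prime multiples of an irrational number are equidistributed modulo one \cite{Vi}. By Weyl's criterion, the prime multiples of $D\theta$ are then equidistributed in that subgroup. So $q\theta\to0$ along a sequence of integers $q$ with $q/D$ prime. Reducing the fractions, we get $p_j/q_j$ in lowest terms with
\[q_j\theta_j-p_j\to0,\qquad q/D\le q_j\le q .\]
We may assume that each $q_j/q$ is constant.

A \emph{substrip} is a set $\{x\in S_j:\dist(x,\partial S_j)\ge y\}$ with $y>0$ fixed. Estimates below hold as $q\to\infty$, uniformly on each substrip and in the parameters. We write $A=O^*(B)$ if $|A|\le e^{o(q)}|B|$. A quantity is \emph{negligible} if it is $O(e^{-\eta q})$ for some $\eta>0$. Both notions absorb powers of $q$, so Cauchy's estimates may be applied on disks of radius $1/q$. We often drop the index $j$.

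In a chart of $M$, consider $g=f_t+v/q$ with $v$ small. Let $G(x)=x+\theta_j+O(|v|/q)$ represent $g^{k_j}$ in the coordinate $\psi_{j,t}$. For a disk, we first translate $\psi_{j,t}$ so that its centre is the periodic point of $g$. Put
\[\xi_j(x)=G^{q_j}(x)-x-p_j,\qquad \epsilon_j=\xi_j(x_j^*),\]
where $x_j^*=i\infty$ for a disk and $x_j^*=\tau_j(t)/2$ for a ring. The map $v\mapsto\epsilon$ is uniformly bounded on a fixed ball, and its value at $0$ tends to $0$. Its derivative at $0$ is a Birkhoff average over the rotation, which converges to $((q_j/q)\ell_j)_j$, computed for $f_t$.

Let $K=\bigcap\ker\ell_j$ at $t=0$, and let $K'$ be a complement. By Lemma~\ref{le:transv} and the implicit function theorem, we may prescribe
\[t\ \text{small},\qquad u\in K\ \text{with }|u|<1,\qquad \epsilon\ \text{with }|\epsilon_j|<1/q,\]
and solve for $v\in u/q+K'$. This defines a holomorphic family $g=g(t,u,\epsilon)$ in which $v\to0$ uniformly. The slice $\{t=0,\epsilon=0\}$ is a graph of bounded slope over $K$.

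In this family $G^l(x)=x+lp_j/q_j+o(1)$ for $l\le q_j$. We use the averaged coordinate
\[X=\Phi(x)=\frac1{q_j}\sum_{0\le l<q_j}\bigl(G^l(x)-lp_j/q_j\bigr)=x+o(1),\]
and let $\Psi_j$ send $X$ to the corresponding point of the dynamical plane. The maps $G$ and $G^{q_j}-p_j$ become
\[\tilde G(X)=X+p_j/q_j+E(X),\qquad F(X)=X+\Xi(X),\]
where $E\circ\Phi=\xi_j/q_j$ and $\Xi\circ\Phi=(1+o(1))\xi_j$. Let $b^0_j,b^+_j,b^-_j$ be the coefficients of $1$, $e^{2\pi iq_jX}$ and $e^{2\pi iq_j(\tau_j(t)-X)}$ in the Fourier series of $q_jE$. For a disk there is no $b^-_j$, and $b_j^0=\epsilon_j$. These coefficients are holomorphic in $(t,u,\epsilon)$. Integrating near the edges of $S_j$ shows that they are $O^*(1)$. Finally put
\[\delta(X)=\exp\bigl(-2\pi q_j\dist(X,\partial S_j)\bigr),\qquad\delta_j^*=\delta(x_j^*),\]
so that $\delta_j^*=0$ for a disk.

\begin{lem}\label{le:normal}
If $\epsilon_j=O^*(\delta_j^*)$, then $E=O^*(\delta)$, $b^0=O^*(\delta^*_j)$, and
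\[\Xi(X)=b^0+b^+e^{2\pi iq_jX}+b^-e^{2\pi iq_j(\tau_j(t)-X)}+O^*(\delta^2).\]
\end{lem}

\begin{proof}
Suppose that $E=O^*(\delta^\beta)$ for some $\beta>0$. Then
\begin{equation}\label{sum}
\Xi(X)=\sum_{l<q_j}E(\tilde G^l(X))=\sum_{l<q_j}E(X+l/q_j)+O^*(\delta^{2\beta}).
\end{equation}
The last sum is $1/q_j$-periodic and bounded on every substrip. So it equals the three Fourier terms of the statement up to $O^*(\delta^2)$. Evaluating at $\Phi(x_j^*)$ bounds $b^0$ as soon as $\beta\ge1/2$. It remains to reach $\beta=1$. By Cauchy's estimate in $\epsilon_j$, we may assume that $\epsilon_j=0$.

For a disk, the multiplier at the centre is then a primitive $q_j$th root of unity. So $\xi_j$ vanishes to order $q_j$ in $e^{2\pi ix}$, and the Schwarz lemma gives $\xi_j=O^*(\delta)$.

For a ring, the orbit of $x_j^*$ provides $q_j$ distinct zeros of $\xi_j$ modulo $\Z$, within $o(1)$ of the points $x_j^*+l/q_j$. On a cylinder $\{y<\im x<\im\tau_j(t)-y\}/\Z$, the function $-\log|\xi_j|$ is at least the sum of the Green functions with these poles. The average of the Green function over poles on the core circle is $\pi$ times the distance to the boundary. As $y$ is arbitrary, $\xi_j=O^*(\delta^{1/2})$. Now \eqref{sum} with $\beta=1/2$ gives $\Xi=O^*(\delta)$, and so $E=O^*(\delta)$.
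\end{proof}

\subsection{The size of the resonant coefficients}

\begin{prop}\label{pr:size}
For $\epsilon=0$, each $q^{-1}\log|b_j^\pm|$ tends to $0$ in $L^1_{\rm loc}$ as a function of $(t,u)$.
\end{prop}

\begin{proof}
The two signs are symmetric, so suppose that this fails for $b_j^+$. The functions are plurisubharmonic and at most $o(1)$. A subsequence therefore converges to $-\infty$, or to a plurisubharmonic function which is everywhere negative. By Hartogs' lemma, $b_j^+$ is negligible near $(t,u)=(0,0)$ along this subsequence.

Fix $t=0$, and choose heights $y_\nu$, $1\le\nu\le r$, below the core lines. For $g=g(0,0,0)$ define
\[\Lambda_\nu(v)=\int_{iy_\nu}^{iy_\nu+1}\omega_\nu\sum_{l<k_\nu}(g^l\circ\Psi_\nu)^*v\;dX,\qquad\omega_\nu=1.\]
Define $\Lambda_0$ in the same way as $\Lambda_j$, but with the weight $\omega_0=e^{-2\pi iq_jX}$. By Lemma~\ref{le:normal} and our assumption, $\omega_\nu E$ is negligible near the line of integration, for all $0\le\nu\le r$ and all $u$ near $0$. Each weight is invariant under the rational translation $\tilde G-E$. Hence
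\begin{equation}\label{cob}
\int\omega_\nu\,(\tilde G^*w-w)\,dX\quad\text{is negligible}
\end{equation}
for every periodic vector field $w=O^*(1)$ with modulus of continuity $O^*(\varepsilon\log(1/\varepsilon))$.

Let $\dot g$ be a unit vector tangent to the slice $u\mapsto g(0,u,0)$. Differentiating $g^{k_\nu}\circ\Psi_\nu=\Psi_\nu\circ\tilde G$ gives
\[\sum_{l<k_\nu}(g^l\circ\Psi_\nu)^*(\dot g/g')=\tilde G^*w-w+\dot E/\tilde G',\qquad w=\dot\Psi_\nu/\Psi_\nu'=O^*(1).\]
So $\Lambda_\nu(\dot g/g')$ is negligible for $0\le\nu\le r$.

On the whole unit ball of $T_gM$, we have $\Lambda_\nu(\dot g/g')\to\ell_\nu(\dot g)$ for $\nu\ge1$. Moving the contour towards the real axis gives $\Lambda_0(\dot g/g')=O^*(1)$. We can thus choose $c_\nu=O^*(1)$ so that $\Lambda=\Lambda_0-\sum_{\nu\ge1}c_\nu\Lambda_\nu$ vanishes on $\dot g/g'$ for $\dot g\in K'$. Since the slice is uniformly transverse to $K'$, the value $\Lambda(\dot g/g')$ is negligible on the whole unit ball. Also $\Lambda(v_\mu-g^*v_\mu)$ is negligible, because the sums telescope to \eqref{cob} with $w=\Psi_\nu^*v_\mu$. By \eqref{dual}, $\|Q_\Lambda-g_*Q_\Lambda\|_1$ is negligible.

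To evaluate $Q_\Lambda$ at $\Psi_j(X)$ with $0<\im X<y_j$, move the contour of $\Lambda_0$ towards the real axis again. It crosses one pole of the kernel, and the residue gives
\[\Psi_j^*Q_\Lambda=\bigl(\pm2i\,e^{-2\pi iq_jX}+O^*(1)\bigr)\,dX^2 .\]
So $q^{-1}\log|Q_\Lambda|\to2\pi(q_j/q)\im x$ on the collar, contrary to Lemma~\ref{le:key}.
\end{proof}

\section{Proof of Theorem \ref{th:count}}

We may assume that $n=\kappa+h\ge1$. We make the $r$ rotations parabolic, and then use the $n$ remaining parameters to create $n$ more indifferent cycles. By restricting $t$, we keep all maps in a given neighbourhood of $f$.

\begin{lem}\label{le:centre}
For every $R'>0$ there are points $(t^q,u^q)$ in a compact part of the parameter domain such that, for all $j$ and both signs,
\[|b_j^\pm(t^q,u^q,0)|=e^{o(q)},\qquad b_j^\pm(t^q+\zeta/q,u^q,\epsilon)=(1+o(1))\,b_j^\pm(t^q,u^q,0),\]
uniformly for $|\zeta|\le R'$ and $\epsilon$ negligible.
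\end{lem}

\begin{proof}
The gradients of the functions of Proposition~\ref{pr:size} also tend to $0$ in $L^1_{\rm loc}$. By Fubini's theorem we can choose $(t^q,u^q)$ so that the first property holds, and so that the gradients of $\zeta\mapsto\log|b_j^\pm(t^q+\zeta/q,u^q,0)|$ tend to $0$ in $L^1(\{|\zeta|<2R'\})$. After subtracting constants, these plurisubharmonic functions tend to $0$ in $L^1$. So the correspondingly normalised $b_j^\pm$ form a normal family whose limits have modulus one, and hence are constant. Finally, $\partial b_j^\pm/\partial\epsilon=O^*(1)$.
\end{proof}

From now on $t=t^q+\zeta/q$ and $u=u^q$. For each disk we set $\epsilon_j=0$, so that its centre is parabolic with $q_j$ petals. For a ring, define $\sigma$ and $X^*$ holomorphically by
\[b^+e^{2\pi iq_jX^*}=b^-e^{2\pi iq_j(\tau_j(t)-X^*)}=\sigma,\qquad\text{and put}\qquad W=e^{2\pi iq_j(X-X^*)}.\]
Then $|\sigma|=e^{o(q)}\delta_j^*$, and $X^*$ is within $o(1)$ of the core line.

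\begin{lem}\label{le:parab}
The $\epsilon_j=O^*(\delta_j^*)$ can be chosen as holomorphic functions of $\zeta$ so that, for every ring,
\[\Xi=\sigma\,(W-1)^2/W+O^*(\delta^2),\]
and $\Xi$ has double zeros $X_l=X^*+l/q_j+O^*(\sigma)$, $l\in\Z$.
\end{lem}

\begin{proof}
Let $|\epsilon_j|\le C_q\delta_j^*$, where $C_q=e^{o(q)}$ and $\delta_j^*$ is taken at $t^q$. By Lemma~\ref{le:normal}, $\Xi=b^0+\sigma(W+W^{-1})+O^*(\delta^2)$. So $\Xi$ has a simple critical point $X_0=X^*+O^*(\sigma)$, with value $\beta_j=b^0+2\sigma+O^*(\sigma^2)$. Evaluating $\Xi$ at $\Phi(x_j^*)$ gives
\[\beta_j=(1+o(1))\epsilon_j+O^*(\delta_j^*).\]
The last bound does not depend on $C_q$, which only enters the quadratic errors. If $C_q$ grows fast enough, the map $(\epsilon_j)\mapsto(\beta_j)$, with the $j$th coordinates divided by $C_q\delta_j^*$, therefore converges to the identity. The system $\beta_j=0$ then has a unique solution, holomorphic in $\zeta$. The other $X_l$ come from the orbit of $X_0$ under $\tilde G$.
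\end{proof}

We introduce an approximate Fatou coordinate $Z$ and a set $P$ of omitted values:
\begin{align*}
Z&=\frac{i}{2\pi q_jb^+}\,e^{-2\pi iq_jX},& P&=\{0\}&&\text{for a disk},\\
Z&=B\,\frac{W+1}{W-1},\quad B=\frac{i}{4\pi q_j\sigma},& P&=\{\pm B\}&&\text{for a ring}.
\end{align*}
The map $X\mapsto Z$ is a covering with deck group $\Z/q_j$, acting by translations. Let $\rho=\dist(Z,P)$, and for a ring suppose that $Z/B$ stays bounded. Then $\rho=e^{o(q)}/\delta$, and $dX/dZ$ is the main term of $\Xi$. Hence
\begin{equation}\label{fatou}
Z\circ F=Z+1+O^*(1/\rho).
\end{equation}

Let $y_c$ be the $X$-coordinate of $g^{k_c}(c)$, where $c$ is continued as a critical point of $g$. By genericity, there is $\alpha>0$ such that $\Theta=e^{\alpha q}$ satisfies $\rho(y_c)\ge\Theta^2$ and, for rings, $\rho(y_c)\le|B|/\Theta$ and $|B|\ge\Theta^2$. The region $\rho\ge\Theta/2$ lies in a fixed substrip.

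\begin{lem}\label{le:lines}
Let $Z_0+\R_+$ be a half-line at distance at least $\Theta$ from $P$, with $Z_0>0$ for a disk and $|Z_0|\le2|B|$ for a ring. Each of its lifts ends at a parabolic point along an attracting direction, and lies in the corresponding immediate basin.
\end{lem}

\begin{proof}
For a disk this is immediate from \eqref{fatou}. For a ring, fix a large constant $A$. In the coordinate $Z_l=1/(4\pi^2q_j^2\sigma(X-X_l))$, Lemma~\ref{le:parab} shows that $F$ is within $1/10$ of the unit translation on $|Z_l|\ge A|B|/2$. So the sector $|\arg Z_l|<\pi/4$ of this region is attracted to $X_l$. Moreover $Z_l/Z$ is close to $1$ where $|Z|$ is comparable to $A|B|$.

Before an orbit starting on the half-line reaches $\re Z=A|B|$, the errors in \eqref{fatou} add up to $O^*(\log|B|)=o(\Theta)$. So the orbit follows the lift until it enters one of these sectors. Beyond that point we understand the lift as continued inside the sector to $X_l$.
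\end{proof}

The same holds for $F^{-1}$ and half-lines pointing to the left.

Let $P_c$ be the point of $P$ nearest to $Z(y_c)$, and put $\chi_c=\log(Z(y_c)-P_c)$. Up to a constant factor and a factor $1+o(1)$, $e^{-\chi_c}$ equals $b^+e^{2\pi iq_jy_c}$, or $b^-e^{2\pi iq_j(\tau_j(t)-y_c)}$ if $y_c$ is above a core line. The function $y_c-x_c(t)$ is $o(1)$ on the whole $(t,u,\epsilon)$-domain, so it varies by $o(1/q)$ over $|\zeta|\le R'$. Lemmas~\ref{le:family} and~\ref{le:centre} now give
\[\chi_c(\zeta)-\chi_c(0)\to\pm2\pi i\,\frac{q_j}q\,\zeta_c,\qquad\log\frac{B_j(\zeta)}{B_j(0)}\to-\pi i\,\frac{q_j}q\,\zeta_j .\]
Given $R$, take $R'$ large and then $q$ large. There is a parameter $\zeta$, bounded independently of $R$, where each $B_j$ has a positive real value $B_j^0$. Subtract a constant from each $\chi_c$ so that it vanishes there, and put $\chi_j=(B_j-B_j^0)/\Theta$ for each ring. These $n$ functions are coordinates identifying an open set of parameters $\zeta$ with the polydisk $\D_R^n$.

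Call a path in $\D_R^n$ \emph{stable} if it consists of finitely many pieces, each in a holomorphic disk over which the family is stable.

\begin{prop}\label{pr:walls}
Let $\chi$ be one of these coordinates. No stable path joins $\{\im\chi\le-2\pi\}$ to $\{\im\chi\ge2\pi\}$.
\end{prop}

\begin{proof}
Let $(g_\lambda)_{0\le\lambda\le1}$ be such a path. Let $H_\lambda$ be an isotopy of the sphere, starting at the identity, which extends the motion of the Julia set. It follows the parabolic points. It also follows the immediate basin of each petal, since a point of the petal can be chosen continuously in $\lambda$.

\smallskip\noindent\emph{Case i) $\chi=\chi_c$.}
There are two parameters on the path at which $\arg(Z(y_c)-P_c)$ takes consecutive values in $2\pi\Z$ (for a disk) or in $\pi/2+2\pi\Z$ (for a ring). Since $|\im B|\le R\Theta$, Lemma~\ref{le:lines} applies to $Z(y_c)+\R_+$ at both. The two lifts lie on consecutive sheets over the right half-plane, or over $\{\im Z>2R\Theta\}$ for a ring. So $g_\lambda^{k_c}(c)$ lies in the immediate basins of two different petals. But this point stays in the Fatou set along the path, so $H_\lambda^{-1}(g_\lambda^{k_c}(c))$ stays in one Fatou component of $g_0$. This is a contradiction.

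\smallskip\noindent\emph{Case ii) $\chi=\chi_j$.}
Let $\mathsf F_\lambda=g_\lambda^{k_jq_j}$, with parabolic fixed points $z_l=\Psi_j(X_l)$, and let $J^*=J\setminus\{z_0,z_1\}$. We have $W=(Z+B)/(Z-B)$. So the real $Z$-axis lifts to a path from $X^*$ to $X^*+1/q_j$ at $\lambda=0$, where $\im B\le-2\pi\Theta$. At $\lambda=1$ it lifts to a path in the opposite direction.

At either parameter, take the point $X$ of this lift with $Z=0$. By the proof of Lemma~\ref{le:lines}, the forward and backward images of $[X,F(X)]$ form an invariant path of width $O(1/q)$ in a substrip, with ends $X_0$ and $X_1$. By the maximum principle, the bounded components of its complement correspond to Fatou points. Extracting a simple arc, we obtain arcs $I_0$ for $g_0$ and $I_1$ for $g_1$, joining $z_0$ and $z_1$, with these properties:
\begin{itemize}
\item the interior of $I_0$ is in the basin of $z_1$, and that of $I_1$ is in the basin of $z_0$;
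\item the loop formed by $\mathsf F_\lambda(I_\lambda)$ and $I_\lambda$ has winding number zero about $J^*$;
\item $I_\lambda$ is homotopic to $\Psi_j([X_0,X_1])$ within the image of a substrip.
\end{itemize}
Then $\gamma=H_1(I_0)\cup I_1$ is a Jordan curve.

Let $w$ be the continuation of a repelling periodic point of $f_t$. The finite set $Y_\lambda=\{w\}\cup\mathsf F_\lambda^{-1}(w)$ avoids the image of the substrip, since $F$ is close to the identity there. The homotopy $H_1H_\lambda^{-1}\Psi_j([X_0,X_1])$ thus shows that $\gamma$ is contractible in $\RS\setminus Y_1$. So one component $\Delta$ of $\RS\setminus\gamma$ misses $Y_1$.

The homotopy $H_1H_\lambda^{-1}\mathsf F_\lambda H_\lambda(I_0)$ avoids $J^*$ and joins $H_1\mathsf F_0(I_0)$ to $\mathsf F_1H_1(I_0)$. Hence $\mathsf F_1(\gamma)$ and $\gamma$ are homologous in $\RS\setminus\{y,w\}$ for every $y\in J^*$. By the argument principle,
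\[\#(\mathsf F_1^{-1}(y)\cap\Delta)-\#(\mathsf F_1^{-1}(w)\cap\Delta)=\mathbf 1_\Delta(y)-\mathbf 1_\Delta(w).\]
The terms with $w$ vanish, so no point of $J^*\setminus\Delta$ has a preimage in $\Delta$. The backward orbit of $w$ therefore avoids $\Delta$, and $\Delta$ lies in a single Fatou component. Yet its boundary meets the basins of both $z_0$ and $z_1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
Put $R_0=1$ and $R_{k+1}=(R_k+8)^n+9$, and take $R>R_n$. For $0\le k\le n$ we construct an analytic set $V_k\subset\D_R^n$ of pure dimension $n-k$ which meets $\D^n_{R_k}$. It is defined by $k$ equations, each requiring a cycle of a given period with a given irrationally indifferent multiplier, and these multipliers are distinct. Start with $V_0=\D_R^n$.

For $k<n$, let $V$ be a connected component of $V_k\cap\D^n_{R_{k+1}}$ which meets $\D^n_{R_k}$. Suppose that every holomorphic disk in $V$ is stable. Then any two points of $V$ are joined by a stable path. By Proposition~\ref{pr:walls}, each coordinate satisfies $\pm\im\chi>-2\pi$ on $V$ for a suitable sign. All factors of the product $\prod_\chi(\chi\pm8i)^{-1}$ then have modulus less than one. The modulus of the product is at most $1/(R_{k+1}-8)$ at the boundary of $V$, and at least $(R_k+8)^{-n}$ somewhere in $V$. This violates the maximum principle.

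So, on some disk in $V$, a cycle has a non-constant multiplier which crosses the unit circle. Choose one of its values of modulus one which is not a root of unity, and is not the multiplier of a cycle on a whole irreducible component of $V_k$. Only countably many values are excluded. Imposing this value defines $V_{k+1}$.

A point of $V_n$ has $n$ irrationally indifferent cycles and $r$ parabolic ones. Now let $(\zeta,\epsilon)$ vary freely, and add one unknown $X$ for each ring. Our point is an isolated solution of the square system formed by the $n$ multiplier equations, by $\epsilon_j=0$ for the disks, and by $\Xi(X)=\Xi'(X)=0$ for the rings. A holomorphic map between spaces of equal dimension is open near an isolated point of a fibre. We may therefore prescribe small values of $\epsilon_j$ and of $\Xi'(X)$ which make the $r$ parabolic cycles irrationally indifferent. This gives $n+r=N(f)$ cycles, and \eqref{crit} completes the proof.
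\end{proof}

\section{Proof of Theorem \ref{th:area}}

Let $f$ be generic, with no parabolic cycle and with $J(f)$ of zero area, and put $a=a(f)$. By \eqref{upper} and Theorem~\ref{th:count}, it suffices to approximate $f$ by maps $g$ with $N(g)\ge m-a$.

Call $\theta$ \emph{Diophantine with constant $\gamma$} if $|\theta-k/l|\ge\gamma l^{-3}$ for all rationals $k/l$. We use Arnold's theorem in the following form, which is what the usual Newton scheme gives. For complex perturbations see also \cite{Ri}.

\begin{theo}[\cite{Ar}]\label{th:arnold}
Let $A$ be a horizontal strip of finite height, and $A'$ a closed strip in its interior. There are $c,C>0$ with the following property. If $\theta$ is Diophantine with constant $\gamma$, and $E$ is holomorphic and $1$-periodic on $A$ with $\|E\|<c\gamma^2$, then there are $\lambda(E)\in\C$ and a conjugacy $\psi_E$ on $A'$ from $x+\theta$ to $x+\theta+E(x)-\lambda(E)$, commuting with $x+1$. Both depend holomorphically on $E$, and
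\[\|\psi_E-\id\|\le C\|E\|/\gamma,\qquad\Bigl|\lambda(E)-\int E\Bigr|\le C\|E\|^2/\gamma^2 .\]
\end{theo}

\begin{defi}
A sequence $g_n\to f$ is admissible of rank $r'$ if:
\begin{enumerate}
\item for each $j\le r$ there are Diophantine numbers $\theta_{j,n}$ and $1$-periodic holomorphic maps $\psi_{j,n}$, defined on strips exhausting $S_j$ and converging locally uniformly to $\psi_j$, with $g_n^{k_j}\circ\psi_{j,n}(x)=\psi_{j,n}(x+\theta_{j,n})$;
\item $g_n$ has $r'$ further Siegel cycles, whose rotation numbers are Diophantine and differ from each other and from the $\theta_{j,n}$.
\end{enumerate}
\end{defi}

Since repelling cycles persist, for large $n$ the maps $\psi_{j,n}$ take values in $r$ distinct cycles of rotation domains, of the same types as those of $f$. Their union $\cR(g_n)$ eventually contains any compact subset of $\cR$.

For a single Siegel disk, approximations like the following one appear in \cite{ABC}.

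\begin{lem}
There is an admissible sequence of rank $0$.
\end{lem}

\begin{proof}
Fix closed strips of finite height in the $S_j$. Consider the maps $g(0,0,\epsilon)$ of Section~\ref{sec:res} with $|\epsilon_j|\le\varsigma=e^{-\alpha q}$, where $\alpha>0$ is small in terms of these strips. By Lemma~\ref{le:normal} and Cauchy's estimate, $E=O^*(\varsigma)$ on larger strips. As in \eqref{sum}, its mean is $(\epsilon_j+o(\varsigma))/q_j$.

Let $E_1$ be $E$ minus its mean, and let $w=q_j^{-1}\sum_{l<q_j}l\,E_1(\cdot+lp_j/q_j)$. Then $w(\cdot+p_j/q_j)-w$ equals $E_1$ minus its $1/q_j$-periodic part. That part is $O(\varsigma^3)$ on a smaller strip, since $\alpha$ is small. So conjugation by $\id+w$ gains a factor $O^*(\varsigma)$ in the bound on the non-constant part. After two such steps the map is
\[X+p_j/q_j+c_j+E_3(X),\qquad c_j=(\epsilon_j+o(\varsigma))/q_j,\qquad E_3=O^*(\varsigma^3).\]
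The numbers in $\R/\Z$ which are not Diophantine with constant $\gamma=\varsigma/(10q)$ have measure less than $4\gamma$. So we can choose $\theta_j'$ with this constant and with $|\theta'_j-p_j/q_j|\le\varsigma/(2q_j)$. Theorem~\ref{th:arnold} applies to $E_3$. By Hurwitz's theorem, the system $p_j/q_j+c_j+\lambda(E_3)=\theta_j'$, $1\le j\le r$, has a solution $\epsilon$. All the conjugacies tend to the identity as $q\to\infty$. A diagonal argument over the strips finishes the proof.
\end{proof}

The number of indifferent cycles is bounded in terms of $d$, so we may fix an admissible sequence $g_n$ of \emph{maximal} rank $r'$. Change coordinates so that $\infty$ lies in a periodic Fatou component of $f$; this is automatic for polynomials. Choose $R$ with $J(f)\subset\D_R$.

Let $\mathbb B$ be a small closed ball about $f$ in a chart of $M$. Choose $\cT\Subset\cT'\Subset\cT''$, each a union of small disks about the attracting periodic points, and each mapped compactly into itself by every $g\in\mathbb B$. On $\cT''$ the Koenigs coordinates, and the B\"ottcher coordinate at infinity for polynomials, are univalent and holomorphic in $g$. The $a$ attracted critical points remain simple and attracted on $\mathbb B$, with non-zero Koenigs coordinates. Call the other critical points \emph{free}.

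Let $L_n\to\infty$ so slowly that $g_n^{2L_n}(c)\notin\cT$ for every free critical point $c$ of $g_n$, and put
\[\Omega_n=g_n^{-L_n}\bigl(\cT\cup\cR(g_n)\bigr).\]
As $f$ has no parabolic cycle, $\Omega_n$ eventually contains any compact subset of the Fatou set of $f$. So the area of $\D_R\setminus\Omega_n$ tends to $0$.

Let $\mathcal X_n$ be the set of pairs $(g,\varphi)$ such that:
\begin{itemize}
\item $g\in\mathbb B$ has cycles with the same periods and multipliers as the $r'$ further cycles of $g_n$;
\item $\varphi:\Omega_n\to\RS$ is holomorphic and injective, $\varphi(z)=z+O(1/z)$ at infinity, and $g\circ\varphi=\varphi\circ g_n$.
\end{itemize}
Put $\mathcal A(\varphi)=\int_{\Omega_n\cap\D_R}(\varphi'-1)\,dA$. By Gronwall's area theorem, $\varphi(\partial\D_R)$ encloses area at most $\pi R^2$. Therefore
\begin{equation}\label{area}
2\re\mathcal A(\varphi)+\int_{\Omega_n\cap\D_R}|\varphi'-1|^2\,dA\le\operatorname{area}(\D_R\setminus\Omega_n)\longrightarrow0 .
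\end{equation}

We also need to keep the free critical points away from the attracting cycles. Let $\mathcal G_g$ be the escape rate of a lift of $g$ to $\C^2$, chosen holomorphically in $g$. For lifts $\hat z,\hat w$ of $z,w$, put
\[\mathcal P_g(z,w)=\log|\hat z\wedge\hat w|-\mathcal G_g(\hat z)-\mathcal G_g(\hat w),\qquad\Pi_n(g)=\frac1{L_n}\sum_{c,w}\mathcal P_g\bigl(g^{2L_n}(c),w\bigr).\]
Here $c$ runs over the free critical points and $w$ over the periodic points in $\cT$. The function $\mathcal P_g$ differs from the logarithm of the chordal distance by a bounded continuous function. Hence $\Pi_n\le o(1)$ on $\mathbb B$, and $\Pi_n(g_n)\to0$. By exponential contraction in $\cT''$, there is $c_0>0$ such that
\begin{equation}\label{pen}
g^{L_n}(c)\in\cT''\ \text{for a free }c\quad\Longrightarrow\quad\Pi_n(g)\le-c_0+o(1).
\end{equation}
On a stable disk with marked critical points, $\mathcal G_g$ is harmonic along lifts of critical orbits \cite{DeM} and of periodic points. So $\Pi_n$ is subharmonic there. Define
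\[\mathcal F_n(g,\varphi)=\re\mathcal A(\varphi)+\Pi_n(g)+\|g\|^2/n,\qquad\mathcal X_n^+=\{\mathcal F_n\ge\mathcal F_n(g_n,\id)\}\subset\mathcal X_n .\]

\begin{lem}\label{le:max}
Any sequence of pairs taken from the sets $\mathcal X_n^+$ satisfies $\Pi_n\to0$, $g\to f$, and $\varphi\to\id$ locally uniformly on the Fatou set of $f$. For large $n$, $\mathcal F_n$ attains its maximum on $\mathcal X_n$.
\end{lem}

\begin{proof}
Each term of $\mathcal F_n$ is at most $o(1)$, and their sum is at least $o(1)$. So each tends to $0$, and $\|\varphi'-1\|_2\to0$ by \eqref{area}. The normalisation makes the $\varphi$ a normal family. In any limit $(g,\varphi)$, the map $\varphi$ is a translation on each Fatou component of $f$, it is the identity on the component of $\infty$, and $g\circ\varphi=\varphi\circ f$.

Thus $g^k=f^k$, where $k$ is the period of that component. Then $g$ permutes the fixed points of any iterate of $f^k$. Fix an iterate with more than $2d$ of them. If $\mathbb B$ is small, $g$ permutes them as $f$ does, and so $g=f$. The translation on a periodic component now commutes with an iterate of $f$. It preserves the compact set $J(f)\subset\C$, so it is trivial. On any other component the translation $T$ satisfies $f^l\circ T=f^l$ for some $l$, and is trivial for the same reason.

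Now fix a large $n$, and take a limit of a maximising sequence. By the first part, the limit $\varphi$ is non-constant on each component of $\cT\cup\cR(g_n)$. By the conjugacy equation it is non-constant on each component of $\Omega_n$, and so it is injective. The $L^2$ bound on $\varphi'$ makes $\mathcal A$ continuous. Hence the limit is a maximum point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:area}]
Let $(g^*,\varphi^*)$ be a maximum point of $\mathcal F_n$. By Lemma~\ref{le:max}, the maps $g^*$, with $\varphi^*\circ\psi_{j,n}$, form an admissible sequence of rank $r'$. Let $\kappa^*$ be the number of critical points of $g^*$ whose orbits enter $\cR(g^*)$. We claim that for large $n$,
\begin{equation}\label{goal}
r+r'+h+\kappa^*\ge m-a .
\end{equation}
The left side is at most $N(g^*)$, so the claim proves the theorem.

By Theorem~\ref{th:arnold} and Lemma~\ref{le:transv}, there is a local submanifold $V\ni g^*$ of codimension $r+r'$ on which the $r+r'$ rotation cycles persist with their rotation numbers. Their linearisations vary continuously on slightly smaller strips. If $V$ were unstable at $g^*$ for infinitely many $n$, small perturbations in $V$ would give an admissible sequence of rank $r'+1$. So $V$ is stable near $g^*$ for large $n$.

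We follow an argument of McMullen and Sullivan \cite{MS}. By the Bers--Royden theorem \cite{BR,MS}, over a small ball in $V$ the motion of $J(g^*)$ has a unique extension $H_g$ to the sphere whose Beltrami coefficient is harmonic on the Fatou set. This means that it is the conjugate of a holomorphic quadratic differential, divided by the hyperbolic area form. Replacing $H_g$ on $\cR(g^*)$ by $g^{-1}\circ H_g\circ g^*$ gives another such extension. So $H_g$ is a conjugacy on $\cR(g^*)$, and the quadratic differential is invariant under rotation. It therefore vanishes on the disks, and is a multiple of $dx^2$ on the rings.

Pass to the finite branched cover of $V$ on which the critical points are marked, and impose the following holomorphic equations.
\begin{itemize}
\item For each of the $h$ cycles of rings, the Beltrami coefficient of $H_g$ vanishes there.
\item For each of the $\kappa^*$ critical points, $g^k(c_g)=H_g((g^*)^k(c))$, where $k$ is the time of first entry into $\cR(g^*)$.
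\item For each attracting cycle in $\cT$, the multiplier is constant, and so are the ratios of the Koenigs coordinates of the non-free critical points which it attracts. For each non-free escaping critical point of a polynomial, the B\"ottcher coordinate of a high iterate is constant.
\end{itemize}
The last item amounts to $a$ equations. If \eqref{goal} fails, the solution set has dimension greater than $\dim M-m$. So it contains a holomorphic disk $(g_\lambda)$ through $g_0=g^*$ which is not contained in the conjugacy class of $g^*$.

For small $\lambda$, the motion $H_{g_\lambda}$ and the local coordinates give conformal conjugacies $\Upsilon_\lambda$ from $g^*$ to $g_\lambda$ on $\mathcal U=\cT'\cup\cR(g^*)$. They are holomorphic in $\lambda$, with $\Upsilon_0=\id$. Moreover, the critical values of $g_\lambda^{L_n}$ in $\Upsilon_\lambda(\mathcal U)$ are exactly the images of those of $(g^*)^{L_n}$ in $\mathcal U$. In the rotation domains this follows from stability and the second set of equations. In $\cT'$ it follows from the third set, because by \eqref{pen} no free critical point of $g^*$ enters $\cT''$ within $L_n$ steps.

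By homotopy lifting and removal of isolated singularities, $\Upsilon_\lambda$ extends to a holomorphic family of injective conjugacies on $(g^*)^{-L_n}(\mathcal U)$. This set contains $\varphi^*(\Omega_n)$, since $\varphi^*(\cT)\subset\cT'$. Normalise $\Upsilon_\lambda\circ\varphi^*$ at infinity by a M\"obius map (an affine map for polynomials), and conjugate $g_\lambda$ accordingly. We obtain a holomorphic disk in $\mathcal X_n$ through $(g^*,\varphi^*)$, along which $g$ is not constant.

On this disk $\re\mathcal A$ is harmonic, $\Pi_n$ is subharmonic, and $\|g\|^2$ is subharmonic but not harmonic. Their combination $\mathcal F_n$ cannot have a maximum at the centre. This contradiction proves \eqref{goal}.
\end{proof}

\begin{thebibliography}{MSS}
\bibitem[Ar]{Ar} V.~I. Arnold, \emph{Small denominators I. Mappings of the circle onto itself}, Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961).
\bibitem[ACC]{ACC} M. Astorg, D. Cheraghi, A. Ch\'eritat, \emph{Cubic Siegel polynomials and the bifurcation measure}, arXiv:2410.20179.
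\bibitem[ABC]{ABC} A. Avila, X. Buff, A. Ch\'eritat, \emph{Siegel disks with smooth boundaries}, Acta Math. 193 (2004).
\bibitem[BB]{BB} G. Bassanelli, F. Berteloot, \emph{Bifurcation currents in holomorphic dynamics on $\mathbb P^k$}, J. Reine Angew. Math. 608 (2007).
\bibitem[BR]{BR} L. Bers, H.~L. Royden, \emph{Holomorphic families of injections}, Acta Math. 157 (1986).
\bibitem[BE]{BE} X. Buff, A. Epstein, \emph{Bifurcation measure and postcritically finite rational maps}, in Complex Dynamics: Families and Friends, A~K Peters, 2009.
\bibitem[Ch]{Ch} A. Ch\'eritat, \emph{On the size of Siegel disks with fixed multiplier for cubic polynomials}, arXiv:2003.13337.
\bibitem[DeM]{DeM} L. DeMarco, \emph{Dynamics of rational maps: Lyapunov exponents, bifurcations, and capacity}, Math. Ann. 326 (2003).
\bibitem[Du]{Du} R. Dujardin, \emph{Cubic polynomials: a measurable view on parameter space}, in Complex Dynamics: Families and Friends, A~K Peters, 2009.
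\bibitem[DF]{DF} R. Dujardin, C. Favre, \emph{Distribution of rational maps with a preperiodic critical point}, Amer. J. Math. 130 (2008).
\bibitem[Ep]{Ep} A. Epstein, \emph{Infinitesimal Thurston rigidity and the Fatou--Shishikura inequality}, Stony Brook IMS preprint, 1999.
\bibitem[Ga12]{Ga12} T. Gauthier, \emph{Strong bifurcation loci of full Hausdorff dimension}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).
\bibitem[Ga14]{Ga14} T. Gauthier, \emph{Higher bifurcation currents, neutral cycles and the Mandelbrot set}, Indiana Univ. Math. J. 63 (2014).
\bibitem[Ge]{Ge} L. Geyer, \emph{Brjuno optimality and small cycles for rational maps and meromorphic functions of finite type}, arXiv:2612.29380.
\bibitem[H\"o]{Ho} L. H\"ormander, \emph{Notions of convexity}, Birkh\"auser, 1994.
\bibitem[IM]{IM} H. Inou, S. Mukherjee, \emph{On the support of the bifurcation measure of cubic polynomials}, Math. Ann. 378 (2020).
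\bibitem[Le]{Le} G. Levin, \emph{Multipliers of periodic orbits in spaces of rational maps}, Ergodic Theory Dynam. Systems 31 (2011).
\bibitem[Ly]{Ly} M. Lyubich, \emph{Some typical properties of the dynamics of rational mappings}, Russian Math. Surveys 38 (1983).
\bibitem[MSS]{MSS} R. Ma\~n\'e, P. Sad, D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ec. Norm. Sup\'er. 16 (1983).
\bibitem[Mc]{Mc} C. McMullen, \emph{Complex dynamics and renormalization}, Princeton Univ. Press, 1994.
\bibitem[MS]{MS} C. McMullen, D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics III}, Adv. Math. 135 (1998).
\bibitem[Ri]{Ri} E. Risler, \emph{Lin\'earisation des perturbations holomorphes des rotations et applications}, M\'em. Soc. Math. Fr. 77 (1999).
\bibitem[Sh]{Sh} M. Shishikura, \emph{On the quasiconformal surgery of rational functions}, Ann. Sci. \'Ec. Norm. Sup\'er. 20 (1987).
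\bibitem[S\l]{Sl} Z. S\l odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. 111 (1991).
\bibitem[Vi]{Vi} I.~M. Vinogradov, \emph{The method of trigonometrical sums in the theory of numbers}, Interscience, 1954.
\end{thebibliography}

\end{document}
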